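# Rates, efficiency and order selection for maximum likelihood in hidden Markov models with trends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehéricy and Touron proved that the maximum likelihood estimator (MLE) is consistent in hidden Markov models with polynomial trends. They assumed a known number of states and a known positive lower bound on the transition probabilities, and conjectured a parametric rate from Gaussian simulations. We prove consistency under strictly weaker assumptions. We then prove finite-sample deviation bounds, uniform in the size of the trends, which give the conjectured rate $n^{-1/2}$ and also cover nonparametric emissions. Finally, we estimate the number of states and prove that the parametric MLE is asymptotically normal and efficient.

## 1. Previous results and contributions

One observes $Y_t=T_{X_t}(t)+Z_t$ for $t\le n$. Here $X$ is a hidden finite Markov chain, and both the trend and the law of the noise depend on the state.

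To my knowledge, the best result for this model is Theorem 1 of Lehéricy and Touron [LT]: the MLE is strongly consistent, with the trends converging uniformly on $[0,n]$. It requires fixed polynomial trends, a known number of states, and transition probabilities at least $\sigma_->0$ throughout the model. It also requires a positive lower envelope and an integrable logarithmic modulus of continuity for the emission densities. It gives no rate. The rate $n^{-1/2}$ is conjectured in [LT, §4.1].

Related results concern other models.

- For homogeneous parametric models, asymptotic normality is classical [BR, BRR, DMR]. Jensen [J] treats estimating equations with covariates, and Diehn, Munk and Rudolf [DMRu] prove consistency when the inhomogeneity vanishes.
- For stationary nonparametric models, Lehéricy [L] obtains adaptive rates for a penalized MLE, up to logarithmic factors and with transition probabilities bounded below by a multiple of $1/\log n$. Other estimators are studied in [DGL, AGN].
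- Pham, Le, Rinaldo and Ho [PLRH] obtain MLE rates, up to logarithmic factors, for independent trajectories of a homogeneous Gaussian model.

This paper proves the following.

1. **Consistency under weaker assumptions** (Theorem 1). The transition lower bound, the lower envelope and the logarithmic modulus are all removed. The true transition matrix may have zeros. The trends may be non-polynomial and may depend on $n$.
2. **Finite-sample rates** (Theorem 2). These hold under a bracketing entropy condition of the kind used for independent data [WS]. They give $n^{-1/2}$ for parametric emissions with a positive true transition matrix, and $n^{-s/(2s+1)}$ for $s$-smooth emissions. Neither rate has a logarithmic factor.
3. **An unknown number of states** (Theorem 3), with no prior upper bound.
4. **Asymptotic normality and efficiency** (Theorem 4), with the limiting information identified for fixed polynomial trends.

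## 2. Setting and results

Let $V\subset C[0,1]$ be a finite-dimensional linear space whose nonzero elements vanish only on Lebesgue-null sets. Write $\|\cdot\|$ for the supremum norm. Trends have the form $T_x(t)=\psi_x(t/n)$ with $\psi_x\in V$. If $V$ consists of the polynomials of degree at most $d$, these are exactly the trends of [LT], and $\|\psi-\psi'\|=\|T-T'\|_{\infty,[0,n]}$. Finite spans of real powers $u^a$ with $a\ge0$, or of analytic functions, are also allowed.

Let $\Gamma$ be a set of probability densities on $\mathbb R$. Let $\Theta_k$ be the set of $\theta=(\pi,Q,\gamma,\psi)$, where $\pi$ is any law for $X_1$ on $[k]$, $Q$ is any stochastic matrix, $\gamma\in\Gamma^k$ and $\psi\in V^k$. Put $\Theta_{\le K}=\bigcup_{k\le K}\Theta_k$. The emission densities are
$$f^\theta_{x,t}(y)=\gamma_x\big(y-\psi_x(t/n)\big).$$
Write $p_\theta$ for the density of $Y=(Y_1,\dots,Y_n)$, and $\ell_n(\theta)=\log p_\theta(Y)$.

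The true parameter is $\theta^*\in\Theta_K$, with law $\mathbb P$ and density $p_*$. Thus $Y_t=\psi^*_{X_t}(t/n)+Z_t^{X_t}$, where the variables $Z_t^x\sim\gamma_x^*$ are independent of each other and of $X$. The triple $(\pi^*,Q^*,\gamma^*)$ is fixed, while $\psi^*$ may depend on $n$. We always assume:

- **(A1)** $\Gamma$ is compact in $C_0(\mathbb R)$ for the supremum norm, and its elements have median $0$.
- **(A2)** $Q^*$ is irreducible, aperiodic and invertible. For each $x$, $\gamma_x^*(0)>0$ and $\int\gamma_x^*|\log\gamma_x^*|<\infty$.
- **(A3)** For a fixed $\delta>0$ and all $x\ne x'$, either $\gamma_x^*\ne\gamma_{x'}^*$ or $\|\psi_x^*-\psi_{x'}^*\|\ge\delta$.

Positive constants $c,C$ may depend on $\Gamma,V,Q^*,\gamma^*,\delta$. **They never depend on $n$, $\pi^*$ or $\psi^*$.**

The assumptions of [LT] imply (A1)–(A3) for large $n$. Their (Amax) and (Areg) make $\Gamma$ equicontinuous and uniformly vanishing at infinity. Pointwise compactness and (Acentering) then give (A1). Their (Aerg), (Aid), (Amin), (Amax) and (Aint) give (A2), and (Aid) gives (A3).

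For $\theta\in\Theta_K$, define the loss
$$D(\theta)=\min_\tau\max_{x,x'}\max\big\{|Q(\tau x,\tau x')-Q^*(x,x')|,\ \|\gamma_{\tau x}-\gamma_x^*\|_1,\ \|\psi_{\tau x}-\psi_x^*\|\big\},$$
where $\tau$ ranges over permutations. Put $D(\theta)=\infty$ if $\theta$ has fewer than $K$ states, and
$$G_n(r)=\sup\{\ell_n(\theta)-\ell_n(\theta^*):\theta\in\Theta_{\le K},\ D(\theta)>r\}.$$
An *MLE* is a measurable $\hat\theta_n\in\Theta'$ with $\ell_n(\hat\theta_n)\ge\sup_{\Theta'}\ell_n-1/n$, where $\theta^*\in\Theta'\subset\Theta_{\le K}$. This covers both the unconstrained estimator and that of [LT].

**Theorem 1 (consistency).** For each $r>0$ there is $c_r>0$ such that, almost surely, $G_n(r)\le-c_rn$ for all large $n$. Hence $D(\hat\theta_n)\to0$ almost surely.

If $\int(\gamma^*_x)^{1-s}<\infty$ for some $s\in(0,1)$ and all $x$, then $c_r$ can be chosen so that $\mathbb P(G_n(r)>-c_rn)\le C_re^{-c_rn}$.

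By (A1), $L^1$ convergence within $\Gamma$ implies uniform convergence. So Theorem 1 contains the theorem of [LT].

### Rates and order selection

We use the following regularity condition.

- **(R)** There are $A>0$ and $b>1/2$ such that, for each $\gamma\in\Gamma$, $\sqrt\gamma$ is Lipschitz and $\sqrt\gamma(z)+|(\sqrt\gamma)'(z)|\le A(1+|z|)^{-b}$ a.e.

For $\mathcal G\subset\Gamma$, let $N(\varepsilon,\mathcal G)$ be the least size of a family containing, for each $\gamma\in\mathcal G$, a function $u\ge\sqrt\gamma$ with $\|u-\sqrt\gamma\|_2\le\varepsilon$. This is at most the usual Hellinger bracketing number. Define the local entropy
$$H(\varepsilon,r)=\max_x\log N\big(\varepsilon,\{\gamma\in\Gamma:\|\gamma-\gamma_x^*\|_1\le r\}\big).$$

**Theorem 2 (rates).** Assume (R). Let $\varepsilon_n$ satisfy
$$\int_0^r\sqrt{H(\varepsilon,r)}\,d\varepsilon\le\sqrt n\,\varepsilon_n r\qquad(\varepsilon_n\le r\le1).$$
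Assume $n\varepsilon_n^2\ge1$, and also $n\varepsilon_n^2\ge\log n$ if $Q^*$ has a zero entry. Then, for $C\varepsilon_n\le r\le1$,
$$\mathbb P\big(G_n(r)\ge-cnr^2\big)\le Ce^{-cnr^2},\qquad \mathbb P\big(D(\hat\theta_n)>r\big)\le Ce^{-cnr^2}.$$

**Parametric emissions.** Consider the following condition, which implies (R).

- **(P)** $\Gamma=\{\gamma_\phi:\phi\in\Phi\}$, with $\Phi\subset\mathbb R^m$ compact and convex and $\phi\mapsto\gamma_\phi$ injective. The function $(\phi,z)\mapsto\sqrt{\gamma_\phi(z)}$ is $C^1$. It and its gradient are bounded by $A(1+|z|)^{-b}$ with $b>1/2$. At each true value $\phi_x^*$, the functions $\partial_{\phi_i}\gamma_\phi$ are linearly independent.

Differentiability in $L^1$ and linear independence give
$$\|\gamma_\phi-\gamma_x^*\|_1\ge c|\phi-\phi_x^*|\tag{1}$$
near $\phi_x^*$. Compactness and injectivity extend this to all of $\Phi$. Hence $H(\varepsilon,r)\le m\log(Cr/\varepsilon)$ for $\varepsilon\le r$. If $Q^*>0$ entrywise, Theorem 2 therefore gives
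$$\mathbb P\big(\sqrt n\,D(\hat\theta_n)>z\big)\le Ce^{-cz^2}\qquad(0\le z\le\sqrt n).\tag{2}$$

This proves the rate conjectured in [LT] for the transition matrix, the variances and the trends. It applies to the Gaussian class of [LT, §2], whose variances lie in a compact subset of $(0,\infty)$. Some restriction on the variances is necessary, since otherwise the likelihood is unbounded. The bound allows $\sigma_-=0$, as in their simulations, and covers the $n$-dependent trends of their second experiment.

**Smooth emissions.** Suppose $\|\sqrt\gamma\|_{C^s[j,j+1]}\le A(1+|j|)^{-b}$ for all $j\in\mathbb Z$ and $\gamma\in\Gamma$, with $s\ge1$ and $b>s+1$. Cover the Hölder ball on $[j,j+1]$ to uniform accuracy $\varepsilon/(1+|j|)$. The Kolmogorov–Tikhomirov bound gives
$$\log N(C\varepsilon,\Gamma)\le C\varepsilon^{-1/s}\sum_j(1+|j|)^{-(b-1)/s}\le C'\varepsilon^{-1/s}.$$
So Theorem 2 applies with $\varepsilon_n=Cn^{-s/(2s+1)}$, the classical rate for directly observed independent data. I do not claim that this rate is optimal for $Q$ and $\psi$ alone, or that the logarithm is necessary when $Q^*$ has zeros.

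**Theorem 3 (number of states).** Assume (R), and put
$$e_n=\log n+\inf_{0<\varepsilon\le1}\{\log N(\varepsilon,\Gamma)+n\varepsilon\}.$$
Then $e_n=o(n)$. Choose $\lambda_n=o(n)$ with $\lambda_n/e_n\to\infty$, and let $\hat K_n$ maximize $\sup_{\Theta_k}\ell_n-\lambda_nk^2$ over $1\le k\le n$. Almost surely, $\hat K_n=K$ for all large $n$.

Under (P), $e_n=O(\log n)$. By Theorem 3, consistency, rates in probability and limit laws all carry over to the MLE on $\Theta_{\hat K_n}$.

### Asymptotic normality

Under (P), let $\vartheta\in\mathbb R^\nu$ collect the off-diagonal entries of $Q$, the $\phi_x$, and the coordinates of the $\psi_x$ in a fixed basis of $V$. Let $P_h$ be the law with parameter $\vartheta^*+h/\sqrt n$ and uniform initial distribution, and let $p_h$ be its density for $Y$. Set
$$\Delta_n=\nabla_h\log p_h(Y)\big|_{h=0},\qquad I_n=E_0[\Delta_n\Delta_n^\top].$$

**Theorem 4 (normality and efficiency).** Assume (P), $Q^*>0$, and that each $\phi_x^*$ is interior to $\Phi$. Assume that $\gamma_\phi>0$ and
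$$\sup_\phi\int|\nabla_{\phi,z}\log\gamma_\phi|^j\gamma_\phi<\infty\quad\text{for every }j\ge1.$$
Suppose $\Theta'\supset\{D\le r\}$ for some fixed $r>0$, and relabel $\hat\theta_n$ by a permutation attaining $D(\hat\theta_n)$. Then the following hold under $\mathbb P$.

**(i)** For large $n$, $c\,\mathrm{Id}\le I_n\le C\,\mathrm{Id}$. Uniformly for $h$ in compact sets,
$$\ell_n(\pi^*,\vartheta^*+h/\sqrt n)-\ell_n(\theta^*)=h^\top\Delta_n-\tfrac12h^\top I_nh+o_{\mathbb P}(1).$$

**(ii)** We have $\sqrt n(\hat\vartheta_n-\vartheta^*)=I_n^{-1}\Delta_n+o_{\mathbb P}(1)$ and
$$I_n^{1/2}\sqrt n(\hat\vartheta_n-\vartheta^*)\Rightarrow\mathcal N(0,\mathrm{Id}).$$

**(iii)** Suppose the $T_x^*$ are fixed polynomials and $V$ consists of the polynomials of degree at most $d$, with the orthonormal Legendre basis $\chi_0=1,\chi_1,\dots,\chi_d$. As in [LT], group into blocks the states whose trends differ by constants. Let $B_t$ be the block of $X_t$, and let $Z'_t$ be $Y_t$ minus a reference trend of that block.

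The process $(Z'_t,B_t)$ is a homogeneous hidden Markov model. Let $\mathcal I$ be its limiting Fisher information per observation for $Q$, $\phi$ and the $K$ locations, and let $\mathcal I_{\rm loc}$ be the location submatrix. With coordinates ordered as $Q,\phi$ and then by Legendre degree,
$$I_n\to\operatorname{diag}(\mathcal I,\underbrace{\mathcal I_{\rm loc},\dots,\mathcal I_{\rm loc}}_{d}).$$

Parts (i) and (ii) say that the model is locally asymptotically normal and the MLE is efficient in the sense of Hájek and Le Cam. By (iii), $Q$ and $\phi$ are estimated as accurately as if the blocks were observed and the trends known up to constants. The assumptions on $\Gamma$ hold for Gaussian, logistic and Student scale families with the scale in a compact subinterval of $(0,\infty)$.

## 3. A separation inequality

We first show that a parameter at distance $r$ from the truth has exponentially small Hellinger affinity with it. No mixing is required of that parameter. Put
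$$\omega(r)=r+\max_x\sup_{|a|\le r}\|\gamma_x^*(\cdot-a)-\gamma_x^*\|_1 .$$
This function is increasing and tends to $0$ at $0$.

The first lemma extends the polynomial interpolation step of [LT, Appendix B].

**Lemma 5.** For $\alpha\in(0,1)$ there are $C_\alpha,n_\alpha$ such that the following holds for $n\ge n_\alpha$ and all $\varepsilon$ below a positive constant. If $\gamma\in\Gamma$, $\psi\in V$, and $\|\gamma(\cdot-\psi(t/n))-f^*_{x,t}\|_1\le\varepsilon$ for at least $\alpha n$ times $t\le n$, then
$$\max\{\|\psi-\psi_x^*\|,\|\gamma-\gamma_x^*\|_1\}\le\omega(C_\alpha\varepsilon).$$

*Proof.* We claim that, for large $n$,
$$\|v\|\le C'_\alpha\max_{t\in S}|v(t/n)|\qquad(v\in V,\ S\subset[n],\ |S|\ge\alpha n).\tag{3}$$
Otherwise there are $n_j\to\infty$, such sets $S_j$, and $v_j$ of norm one with $|v_j|\le1/j$ on $S_j/n_j$. Along a subsequence, $v_j\to v\ne0$. For each $\eta>0$, the closed set $\{|v|\le\eta\}$ eventually contains $S_j/n_j$. By the portmanteau theorem it has measure at least $\alpha$. Letting $\eta\downarrow0$ contradicts the assumption on $V$.

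Both densities have median zero, and $\gamma_x^*$ is continuous and positive at $0$. Integrating over $(-\infty,a]$ gives
$$\|\gamma(\cdot-a)-\gamma_x^*\|_1\ge\Big|\int_0^a\gamma_x^*\Big|\ge c\min(|a|,1),$$
where we may take $c\le1$. So, for $\varepsilon<c$, the difference $a=(\psi-\psi_x^*)(t/n)$ satisfies $|a|\le\varepsilon/c$ at each of the given times. Now (3) bounds $\|\psi-\psi_x^*\|$, and the triangle inequality gives $\|\gamma-\gamma_x^*\|_1\le\omega(\varepsilon/c)$. ∎

The next lemma is a quantitative, time-inhomogeneous form of the identifiability theorem of [AHL]. It uses the past–present–future decomposition of spectral methods [AHK]. Fix $m_0\ge1$ with $(Q^*)^{m_0}>0$, and put $t_0=m_0+K$ and $L=m_0+2K$.

**Lemma 6.** Consider two hidden Markov models on times $1,\dots,L$, with arbitrary laws of $X_0$.

- The first has transition matrix $Q^*$ and emission densities satisfying $\|g^*_{x,t}-g^*_{x',t}\|_1\ge\eta>0$ for all $t$ and $x\ne x'$.
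- The second has $k\le K$ states, any transition matrix $Q$, and any emission densities $g_{x,t}$.

Suppose the two densities of $(Y_1,\dots,Y_L)$ are within $\varepsilon\le c$ in $L^1$. Then $k=K$, and there are permutations $\tau_t$, for $t\in\{t_0,t_0+1\}$, with
$$\|g_{\tau_tx,t}-g^*_{x,t}\|_1\le C\varepsilon,\qquad|Q(\tau_{t_0}x,\tau_{t_0+1}x')-Q^*(x,x')|\le C\varepsilon.$$
Here $c,C$ depend only on $Q^*$ and $\eta$.

*Proof.* **Step 1: test functions.** At time $t$, partition $\mathbb R$ using the sets $\{g^*_{x,t}>g^*_{x',t}\}$. This gives $2^{K^2}$ cells, some possibly empty, and preserves all pairwise $L^1$ distances. Let $\mathcal D_t$ be the set of matrices $\operatorname{diag}_x(\int_Eg^*_{x,t})$, for $E$ a cell. They sum to $\mathrm{Id}$ and separate the states, so they generate the algebra of all diagonal matrices.

Suppose a proper subspace $U\subset\mathbb R^K$ contains a vector with no zero entry. Then the span of $\mathcal D_tU$ strictly contains $U$. Indeed it contains $U$, and equality would make $U$ invariant under all diagonal matrices.

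In the first model, define two spaces:

- $U_t$ consists of the row vectors $(E^*[\alpha1_{X_t=x}])_x$, where $\alpha$ is a function of the cell labels before time $t$.
- $W_t$ consists of the column vectors $(E^*[\beta\mid X_t=x])_x$, where $\beta$ is a function of the labels after time $t$.

The Markov property gives
$$U_{t+1}=\operatorname{span}(U_t\mathcal D_t)Q^*,\qquad W_{t-1}=Q^*\operatorname{span}(\mathcal D_tW_t).$$
For $t\ge m_0$, $U_t$ contains the strictly positive law of $X_t$. Every $W_t$ contains $\mathbf 1$. Since $Q^*$ is invertible, the dimensions grow at each step until they reach $K$. Hence $U_t=W_t=\mathbb R^K$ for $t\in\{t_0,t_0+1\}$.

The two surjective linear maps defining these spaces depend continuously on the initial law and the cell probabilities. These range over a compact set on which the above argument applies. So the maps have uniformly bounded right inverses. We obtain functions $\alpha_i^t,\beta_j^t$, bounded by $C$, with
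$$E^*[\alpha_i^t1_{X_t=x}]=1_{i=x},\qquad E^*[\beta_j^t\mid X_t=x]=1_{j=x}.$$
Replacing $\beta^t_K$ by $1-\sum_{j<K}\beta_j^t$, we may assume $\sum_j\beta_j^t=1$.

**Step 2: perturbation.** In the second model, define bounded matrices
$$A^t_{ix}=E[\alpha_i^t1_{X_t=x}],\qquad B^t_{xj}=E[\beta_j^t\mid X_t=x],$$
the latter through the transition kernel. Drop the index $t$. For $|\varphi|\le1$, put $F_\varphi=\operatorname{diag}_x(\int\varphi g_x)$, and define $F^*_\varphi$ likewise. Comparing the two expectations of $\alpha_i\varphi(Y_t)\beta_j$ gives
$$AF_\varphi B=F_\varphi^*+O(\varepsilon).$$
Taking $\varphi=1$ gives $AB=\mathrm{Id}+O(\varepsilon)$. For small $\varepsilon$, this forces $k=K$, $A^{-1}=B+O(\varepsilon)$ and $|\det A|\ge c$. Thus $AF_\varphi=F^*_\varphi A+O(\varepsilon)$. Taking the supremum over $\varphi$ in entry $(i,x)$ yields
$$|A_{ix}|\,\|g_x-g_i^*\|_1\le C\varepsilon.\tag{4}$$

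Expanding the determinant gives a permutation $\tau$ with $|A_{i,\tau i}|\ge c$ for all $i$. By (4), $\|g_{\tau i}-g_i^*\|_1\le C\varepsilon$. For $j\ne i$ it follows that $\|g_{\tau j}-g_i^*\|_1\ge\eta/2$, so $A_{i,\tau j}=O(\varepsilon)$.

Since $B\mathbf 1=\mathbf 1$, we have $A\mathbf 1=\mathbf 1+O(\varepsilon)$. So $A$ is within $O(\varepsilon)$ of the permutation matrix of $\tau$, and $B$ is within $O(\varepsilon)$ of its inverse. Finally, the expectations of $\alpha_i^{t_0}\beta_j^{t_0+1}$ give $A^{t_0}QB^{t_0+1}=Q^*+O(\varepsilon)$. ∎

By a *chain* we mean a process for which the conditional density of $(X_t,Y_t)$ given the past is a kernel $a_t(X_{t-1};\cdot)$. The first kernel does not depend on its first argument. A parameter $\theta$ defines the chain
$$a_t^\theta(x;x',y)=Q(x,x')f^\theta_{x',t}(y),$$
with $\pi(x')$ in place of $Q(x,x')$ when $t=1$. Norms of kernels are taken in $(x',y)$.

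**Proposition 7.** There are $c_0,r_0,n_0>0$ with the following property. Let $n\ge n_0$, $0<r\le r_0$, and $\theta\in\Theta_{\le K}$ with $D(\theta)>\omega(r)$. Let $q$ be the density of $Y$ under a chain $\tilde a$ such that
$$\|\tilde a_t(x;\cdot)-a_t^\theta(x;\cdot)\|_1\le c_0r\quad\text{for all }x\text{ and }t\ge2.$$
Then $\int\sqrt{qp_*}\le e^{-c_0nr^2}$.

*Proof.* By (A3), there is $\delta'>0$ such that $\max\{\|\psi_x^*-\psi_{x'}^*\|,\|\gamma_x^*-\gamma_{x'}^*\|_1\}\ge\delta'$ for $x\ne x'$. Apply Lemma 5 to pairs of true states, with $\alpha=1/(4LK^2)$. For a small constant $\eta$, there are fewer than $n/(4L)$ times at which two true emission densities are within $\eta$ in $L^1$.

Cut $\{2,\dots,n\}$ into consecutive windows of length $L$ and a remainder. For large $n$, at least $n/(2L)$ windows contain none of those times. Call them *good*.

For a window $W$, let $\rho_W$ be the smallest $L^1$ distance between the laws of $(Y_t)_{t\in W}$ under $\theta$ and $\theta^*$. The minimum is over the laws of the state just before $W$, chosen separately in the two models.

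Suppose $\rho_W\le\varepsilon$ for at least $n/(4L)$ good windows, with $\varepsilon$ small. By Lemma 6, $k=K$, and each of these windows yields a pair of permutations. One pair $(\tau,\tau')$ occurs at least $n/(4L(K!)^2)$ times. By Lemma 5, both $(\gamma_{\tau x},\psi_{\tau x})$ and $(\gamma_{\tau'x},\psi_{\tau'x})$ are within $\omega(C\varepsilon)$ of $(\gamma_x^*,\psi_x^*)$. If $2\omega(C\varepsilon)<\delta'$, this forces $\tau=\tau'$. The bound on $Q$ in Lemma 6 then gives $D(\theta)\le\omega(C_1\varepsilon)$.

Take $\varepsilon=r/C_1$. Since $D(\theta)>\omega(r)$, at least $n/(4L)$ windows must have $\rho_W>r/C_1$. Replacing $a^\theta$ by $\tilde a$ changes the law of a window by at most $Lc_0r$ in $L^1$. For small $c_0$, these windows therefore remain $r/(2C_1)$-separated, for every pair of starting laws.

Conditioning on the observations before a window changes only its starting law. Also, densities satisfy $\int\sqrt{gg'}\le\exp(-\|g-g'\|_1^2/8)$. So each separated window has conditional affinity at most $\exp(-r^2/(32C_1^2))$, whatever the past. All other conditional affinities are at most $1$. Integrating from the last observation to the first gives the result. ∎

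The last step adapts Le Cam's tensorization of affinities between convex sets [LC].

## 4. Proof of Theorem 1

The space of trends is not compact, but only polynomially many trends can be distinguished near the data.

**Lemma 8.** For $0<\zeta\le1\le R$, the space $V$ can be partitioned into at most $(CnR/\zeta)^{\dim V}$ classes with the following property. If $\psi,\psi'$ are in the same class, then for each $t\le n$ and $x\in[K]$, either $|\psi(t/n)-\psi'(t/n)|\le\zeta$, or both values are at distance at least $R$ from $\psi^*_x(t/n)$.

*Proof.* Classify $\psi$ by the signs of $\psi(t/n)-\psi_x^*(t/n)-j\zeta$, for all $t,x$ and integers $|j|\le\lceil R/\zeta\rceil$. A family of $J$ affine functions on $V$ has $O(J^{\dim V})$ sign patterns. ∎

Choose $r'\le r_0$ with $\omega(r')\le r$, and put $a=c_0r'^2$. Let $\eta\in(0,1)$ be small. By (A1), there are $R_0\ge1$ and $\zeta\le1$ such that every $\gamma\in\Gamma$ is below $\eta^2$ outside $(-R_0,R_0)$, and varies by at most $\eta^2/2$ over distances at most $\zeta$.

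Partition $\{D>r\}$ into at most $C_\eta n^C$ classes. Within a class, we require that:

- the number of states $k$ is constant;
- the entries of $Q$ vary by at most $\eta$;
- each $\gamma_x$ varies by at most $\eta^2/2$ in supremum norm;
- each $\psi_x$ stays in one class of Lemma 8, with $R=2R_0$.

Pick a representative $\theta'$ of each class, and let $\bar f_t=K^{-1}\sum_xf^*_{x,t}$.

If $\bar f_t(y)\ge\eta$, then $y$ is within $R_0$ of a true trend. In either case of Lemma 8, every $\theta$ in the class of $\theta'$ satisfies
$$f^\theta_{x,t}(y)\le f^{\theta'}_{x,t}(y)+\eta^2\le f^{\theta'}_{x,t}(y)+\eta\bar f_t(y).$$
If $0<\bar f_t(y)<\eta$, let $G\ge1$ be a uniform bound on $\Gamma$. Then
$$f^\theta_{x,t}(y)\le G\le\frac{G}{\bar f_t(y)^2}\big(f^{\theta'}_{x,t}(y)+\eta\bar f_t(y)\big).$$

Let $q_{\theta'}$ be the density of $Y$ in the model with uniform initial law, transitions $(Q'+\eta)/(1+k\eta)$ and emissions $(f^{\theta'}_{x,t}+\eta\bar f_t)/(1+\eta)$. Since $\bar f_t(Y_t)\ge\gamma^*_{X_t}(Z_t^{X_t})/K$, the two bounds give
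$$p_\theta(Y)\le K\exp\Big((K+1)\eta n+\sum_{t\le n}\xi_t\Big)q_{\theta'}(Y),\tag{5}$$
where
$$\xi_t=\sum_x1\{\gamma_x^*(Z_t^x)<K\eta\}\log\frac{GK^2}{\gamma_x^*(Z_t^x)^2}.$$

The $\xi_t$ are nonnegative and i.i.d. By (A2), $\mathbb E\xi_1\to0$ as $\eta\to0$. Fix $\eta$ so that
$$\mathbb E\xi_1\le a/8,\qquad(K+1)\eta\le a/4,\qquad2(K+1)\eta\le c_0r'.$$
The last condition lets us apply Proposition 7 to $q_{\theta'}$. Markov's inequality gives
$$\mathbb P\big(q_{\theta'}(Y)\ge e^{-an}p_*(Y)\big)\le e^{-an/2}.$$

By a union bound and Borel–Cantelli, almost surely none of these events occurs for large $n$. By the strong law, $\sum_{t\le n}\xi_t\le an/4$ for large $n$. Then (5) gives $G_n(r)\le\log K-an/2$.

Under the additional hypothesis, $\mathbb Ee^{s\xi_1/2}<\infty$. Chernoff's bound then replaces the strong law and gives the exponential estimate. ∎

## 5. Proof of Theorem 2

Let $\mathcal B\subset\Theta_K$. An *$\varepsilon$-majorant* of $\theta$ is an array $u=(u_t)_{t\le n}$ such that
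$$u_t\ge\sqrt{a_t^\theta},\qquad\big\|u_t(x;\cdot)-\sqrt{a^\theta_t(x;\cdot)}\big\|_2\le\varepsilon\quad\text{for all }t,x,$$
with $u_1$ independent of $x$. Let $N_{\mathcal B}(\varepsilon)$ be the least number of arrays providing an $\varepsilon$-majorant for every $\theta\in\mathcal B$.

The next lemma carries out chaining on the complete data $(X,Y)$. The links are nonnegative, so only their lower tails matter, and no truncation is needed.

**Lemma 9.** Let $u$ be an $\varepsilon$-majorant of every element of $\mathcal B_u\subset\mathcal B$. Let $q$ be the density of $Y$ under the chain $\tilde a_t(x;\cdot)=u_t(x;\cdot)^2/\|u_t(x;\cdot)\|_2^2$. Put $\bar p=\sup_{\mathcal B_u}p_\theta$. Then
$$\log\int\frac{\bar p^2}{q}\le33n\varepsilon^2+132\sqrt n\int_0^\varepsilon\sqrt{\log N_{\mathcal B}(v)}\,dv.$$

*Proof.* Work under the chain $\tilde a$, and write $E_{t-1}$ for expectation given $(X_i,Y_i)_{i<t}$. Let $g_t^\theta=\sqrt{a_t^\theta/\tilde a_t}$, evaluated at $(X_{t-1};X_t,Y_t)$. Note that $a_t^\theta$ vanishes wherever $\tilde a_t$ does, and that $E_{t-1}g_t^\theta\le1$.

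Apply Cauchy–Schwarz to the sum over hidden paths, and then use $g\le e^{g-1}$. This gives
$$\int\frac{\bar p^2}q\le E\sup_\theta\prod_t(g_t^\theta)^4\le E\exp\Big(4\sup_\theta\sum_t(g_t^\theta-E_{t-1}g_t^\theta)\Big).\tag{6}$$

For $j\ge1$, assign to each $\theta$ a $2^{-j}\varepsilon$-majorant $u^j$ from a family of size $N_j=N_{\mathcal B}(2^{-j}\varepsilon)$. Put $u^0=u$, and define
$$g_t^j=\frac{\min_{i\le j}u_t^i}{\sqrt{\tilde a_t}},\qquad W_t^j=g_t^{j-1}-g_t^j\ge0.$$
The variable $g_t^0=\|u_t(X_{t-1};\cdot)\|_2$ is predictable. Moreover $g_t^j\ge g_t^\theta$ and $E_{t-1}(g_t^j-g_t^\theta)^2\le4^{-j}\varepsilon^2$. In particular, $E_{t-1}(W_t^j)^2\le4^{1-j}\varepsilon^2$.

There are at most $e^{L_j}$ arrays $W^j$, where $L_j=\sum_{i=1}^j\log N_i$. Let $M_j$ be the maximum of $\sum_t(E_{t-1}W_t^j-W_t^j)$ over these arrays. For every $J$, telescoping shows that the supremum in (6) is at most
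$$\sum_{j\le J}M_j+n2^{-J}\varepsilon.$$

For $z\ge0$ we have $e^{-z}\le1-z+z^2/2$. Successive conditioning and summation over the arrays therefore give
$$\log Ee^{\lambda M_j}\le L_j+2\lambda^24^{-j}S^2\qquad(\lambda>0),\quad\text{where }S=\sqrt n\,\varepsilon.$$
Apply Hölder's inequality with weights $w_j=2^{-j}S/\sqrt{L_j+S^2}$, whose sum is at most $1$:
$$\begin{aligned}\log Ee^{4\sum_{j\le J}M_j}&\le\sum_j\Big(w_jL_j+\frac{32\cdot4^{-j}S^2}{w_j}\Big)\le33S\sum_j2^{-j}\sqrt{L_j+S^2}\\&\le33S^2+66S\sum_i2^{-i}\sqrt{\log N_i}.\end{aligned}$$
Let $J\to\infty$ and compare the last sum with the integral. ∎

By (R), the square-integrable function $M(z)=2^bA(1+|z|)^{-b}$ satisfies
$$|\sqrt\gamma(z+a)-\sqrt\gamma(z)|\le|a|M(z)\qquad(\gamma\in\Gamma,\ |a|\le1).\tag{7}$$
In particular, $\omega(r)\le Cr$ for $r\le1$.

**Entropy of a shell.** Let $r_1$ be a small constant and $\varepsilon_n\le r\le r_1$. Consider the shell $\{r<D\le2r\}$. Relabel its elements so that the identity attains $D$, and make their initial laws uniform. Call the resulting set $\mathcal B$. The supremum of $p_\theta$ over the shell is at most $K\sup_{\mathcal B}p_\theta$.

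Given $\theta\in\mathcal B$ and $v\le r$, choose from finite nets:

- numbers $U(x,x')$ exceeding $\sqrt{Q(x,x')}$ by at most $v$;
- functions $\bar u_x\ge\sqrt{\gamma_x}$ with $\|\bar u_x-\sqrt{\gamma_x}\|_2\le v$;
- trends $\psi'_x$ with $\|\psi_x'-\psi_x\|\le v$.

By (7),
$$u_t(x;x',y)=U(x,x')\,(\bar u_{x'}+vM)\big(y-\psi'_{x'}(t/n)\big)$$
is a $Cv$-majorant, with $K^{-1/2}$ in place of $U$ when $t=1$.

Each trend needs at most $(Cr/v)^{\dim V}$ choices. An entry of $U$ needs at most $Cr/v$ choices if the corresponding entry of $Q^*$ is positive, and at most $C/v$ otherwise. Hence, for $v\le r$,
$$\log N_{\mathcal B}(v)\le KH(v/C,2r)+C\log(Cr/v)+C\,1_{\{\min Q^*=0\}}\log(1/r).$$
The hypotheses on $\varepsilon_n$ now give
$$\int_0^r\sqrt{\log N_{\mathcal B}(v)}\,dv\le C\sqrt n\,\varepsilon_nr.\tag{8}$$

**Likelihood on a shell.** Take $\varepsilon=\kappa r$, with $\kappa$ a small constant. By (8) and monotonicity, $\mathcal B$ is covered by at most $\exp(Cn\varepsilon_n^2/\kappa^2)$ nonempty sets $\mathcal B_u$ as in Lemma 9.

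For $\theta\in\mathcal B_u$, we have $\|\sqrt{\tilde a_t}-\sqrt{a_t^\theta}\|_2\le2\varepsilon$, so $\|\tilde a_t-a_t^\theta\|_1\le4\kappa r$. Also $D(\theta)>r\ge\omega(r/C)$. For small $\kappa$, Proposition 7 gives $\int\sqrt{qp_*}\le e^{-c_1nr^2}$, with $c_1$ independent of $\kappa$. By Hölder's inequality, Lemma 9 and (8),
$$\int\sqrt{\bar pp_*}\le\Big(\int\sqrt{qp_*}\Big)^{1/2}\Big(\int\frac{\bar p^2}q\Big)^{1/4}\le\exp\Big(-\frac{c_1}2nr^2+9\kappa^2nr^2+Cn\varepsilon_nr\Big).$$
Fix $\kappa$ small enough, and then take $r\ge C\varepsilon_n$ with $C$ large enough. Summing over the cover gives
$$\mathbb E\sup_{r<D(\theta)\le2r}\sqrt{p_\theta(Y)/p_*(Y)}\le\sqrt K\,e^{-c_1nr^2/4}.$$
So the likelihood ratio reaches $e^{-c_1nr^2/4}$ on this shell with probability at most $\sqrt Ke^{-c_1nr^2/8}$.

**Conclusion.** Sum this bound over the shells with inner radii $2^jr\le r_1$. On $\{D>r_1\}$, use the exponential part of Theorem 1, which applies by (R). This proves the bound on $G_n(r)$; values $n<n_0$ are absorbed into $C$. The bound for $\hat\theta_n$ follows from $\ell_n(\hat\theta_n)\ge\ell_n(\theta^*)-1$. ∎

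## 6. Proof of Theorem 3

Take a finite $\eta$-net of $\{\sqrt\gamma:\gamma\in\Gamma\}$ in supremum norm. The functions $\min(\sqrt{\gamma'}+\eta,M)$, for $\sqrt{\gamma'}$ in the net, provide upper approximations with $L^2$ error at most $\|\min(2\eta,M)\|_2$. This tends to $0$ with $\eta$. So $N(\varepsilon,\Gamma)<\infty$ for all $\varepsilon>0$, and $e_n=o(n)$.

Theorem 1 and $\lambda_n=o(n)$ show that $\hat K_n\ge K$ for large $n$, almost surely. To exclude overestimation we bound the integral of the maximized likelihood, in the spirit of [GB].

Let $R_n=n^{3/(2b-1)}$. Let $S_t$ be the set of points within $R_n$ of some $\psi_x^*(t/n)$, and let $S=\prod_tS_t$. By (R), $\mathbb P(Y\notin S)\le Cn^{-2}$. There is also $R_n'\le Cn^C$ such that $\gamma(z)\le1/(2KnR_n)$ for all $\gamma\in\Gamma$ and $|z|\ge R'_n$.

Apply Lemma 8 with $\zeta=1/n$ and $R=R_n+R_n'$. For $n\ge2$ this gives at most $n^C$ classes. Choose $\varepsilon$ with $\log N(\varepsilon,\Gamma)+n\varepsilon\le e_n$. Let $\psi'$ represent the class of $\psi$, and let $u\ge\sqrt\gamma$ be within $\varepsilon$ of $\sqrt\gamma$ in $L^2$. For $y\in S_t$, the two cases of Lemma 8 give
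$$\gamma(y-\psi(t/n))\le(u+M/n)^2\big(y-\psi'(t/n)\big)+\frac1{2KnR_n}.$$
The right side has integral at most $e^{2\varepsilon+C/n}$ over $S_t$.

Round the entries of $Q$ up to multiples of $n^{-2}$. For $k\le n$, the row sums are then at most $1+1/n$. Bound each $\pi(x)$ by $1$. Summing over all these choices,
$$\int_S\sup_{\Theta_k}p_\theta\le k(n^2+1)^{k^2}\big(N(\varepsilon,\Gamma)n^C\big)^ke^{2n\varepsilon+C}\le e^{Ck^2e_n}.$$

If $\hat K_n=k>K$, then
$$\sup_{\Theta_k}\ell_n-\ell_n(\theta^*)\ge\lambda_n(k^2-K^2)\ge\lambda_nk^2/(K+1).$$
By Markov's inequality, for large $n$ and all $K<k\le n$,
$$\mathbb P(\hat K_n=k,\ Y\in S)\le\exp\Big(Ck^2e_n-\frac{\lambda_nk^2}{K+1}\Big)\le n^{-3}.$$
Sum over $k$ and apply Borel–Cantelli. ∎

## 7. Proof of Theorem 4

When trends diverge, the score of one state can be very large at an observation from another state. We avoid this difficulty by approximating local alternatives with bounded perturbations of the complete-data law.

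In this section constants may also depend on $h$. Until Step 4 we work under $P_0$. Let $p_h(x,y)$ be the joint density of $(X_1,Y)$ under $P_h$, and put
$$\mathcal L_n(x,h)=\frac{p_h(x,Y)}{p_0(Y)},\qquad w_n(x)=P_0(X_1=x\mid Y),\qquad\Lambda_n(h)=e^{h^\top\Delta_n-h^\top I_nh/2}.$$
Steps 1–3 prove that, uniformly for $h$ in compact sets,
$$\mathcal L_n(x,h)=w_n(x)\Lambda_n(h)+o_P(1).\tag{9}$$

### Step 1: bounded perturbations

Fix $h$. Let $a^h_t$ be the kernels of $P_h$. Let $\sigma_t=h^\top\nabla_\vartheta\log a_t^\vartheta(X_{t-1};X_t,Y_t)$, evaluated at $\vartheta^*$. The $\sigma_t$ are martingale differences with uniformly bounded conditional moments of each order. Differentiating the sum over hidden paths gives
$$h^\top\Delta_n=n^{-1/2}E_0\Big[\sum_t\sigma_t\,\Big|\,Y\Big].$$
In particular, $I_n\le C\,\mathrm{Id}$.

For $R\ge1$, let $s_t$ be $\sigma_t1_{|\sigma_t|\le R}$ minus its conditional mean given the past. Then $|s_t|\le2R$ and $E_{t-1}(\sigma_t-s_t)^2\le C/R^2$. So $\Delta^R=n^{-1/2}E_0[\sum_ts_t\mid Y]$ satisfies
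$$\|\Delta^R-h^\top\Delta_n\|_{L^2(P_0)}\le C/R.\tag{10}$$

For $|\epsilon|\le1/(4R)$, let $\tilde P_\epsilon$ be the chain with kernels $a_t^0(1+\epsilon s_t)$, and let $q_\epsilon$ be its density for $Y$.

By (P) and dominated convergence, $(\phi,a)\mapsto\sqrt{\gamma_\phi(\cdot-a)}$ is differentiable in $L^2$. By translation invariance, uniformly in $t$ and the previous state,
$$\Big\|\sqrt{a_t^h}-\sqrt{a_t^0}\Big(1+\frac{\sigma_t}{2\sqrt n}\Big)\Big\|_2=o(n^{-1/2}).$$
The square roots of the kernels of $P_h$ and $\tilde P_{1/\sqrt n}$ are therefore within $(C/R+o(1))/\sqrt n$ in $L^2$. Multiplying the resulting lower bounds on conditional affinities gives, for the laws of $(X,Y)$,
$$\limsup_n\|P_h-\tilde P_{1/\sqrt n}\|_1\le C/R.\tag{11}$$
Also $E_0(d\tilde P_{1/\sqrt n}/dP_0)^2\le e^{4R^2}$. With (11), this shows that $(\mathcal L_n(x,h))_n$ is uniformly integrable.

### Step 2: expansion for fixed $h$

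Fix $R$, on which constants in this step may depend. Let $F(\epsilon)=\log(q_\epsilon(Y)/p_0(Y))$. We use conditional cumulants as in [BR], and conditional forgetting as in [DMR].

Given $Y$, the process $X$ is Markov under $\tilde P_\epsilon$. Its transition from $x$ to $x'$ is proportional to $Q^*(x,x')(1+\epsilon s_t)$ times a factor not depending on $x$. The first factor lies in $[\frac12\min Q^*,\frac32]$. So these transitions contract total variation by a factor $\rho=1-\frac13\min Q^*$.

Let $A=\sum_ts_t/(1+\epsilon s_t)$, with primes denoting derivatives in $\epsilon$. Taking moments under $\tilde P_\epsilon(\cdot\mid Y)$,
$$F'=EA,\qquad F'''=E(A-EA)^3+3\operatorname{Cov}(A,A')+EA''.$$
The summands are bounded. By the contraction, a covariance or third joint central moment of summands is $O(\rho^g)$, where $g$ is the largest gap between consecutive time indices. Hence
$$|F'''|\le Cn,\qquad\Big|\frac d{d\epsilon}\tilde P_\epsilon(X_1=x\mid Y)\Big|=|\operatorname{Cov}(1_{X_1=x},A)|\le C.\tag{12}$$

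Next, changing one observation $y_i$ changes $F(\epsilon)$ by at most $C$. To see this, replace the transition and perturbation factors at times $i$ and $i+1$ by $1$ in the sum over paths. This changes the sum by a factor bounded above and below. What remains is $\sum_xf^*_{x,i}(y_i)$ times a quantity not involving $y_i$, and that sum cancels in $q_\epsilon/p_0$.

Two copies of the true chain can be coupled to agree after a geometric time. So the Doob martingale of $F(\epsilon)$ along $(X_t,Y_t)$ has bounded increments, and $\operatorname{Var}_0F(\epsilon)\le Cn$.

By (12), $F(\epsilon)+F(-\epsilon)=\epsilon^2F''(0)+O(n|\epsilon|^3)$. Taking $\epsilon=n^{-1/6}$ shows that $F''(0)$ has standard deviation $O(n^{5/6})$. Differentiating $E_0e^{F(\epsilon)}=1$ twice gives $E_0F''(0)=-E_0F'(0)^2$. Since $F'(0)=\sqrt n\Delta^R$, Taylor's formula yields
$$F(n^{-1/2})=\Delta^R-\tfrac12E_0(\Delta^R)^2+o_P(1).$$
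By (12), also $\tilde P_{1/\sqrt n}(X_1=x\mid Y)=w_n(x)+o(1)$. Letting $R\to\infty$ in (10) and (11) proves (9) for fixed $h$.

### Step 3: uniformity in $h$

We use roots of the likelihood ratio, as in [IH]. Fix an integer $j>\max(\nu,2)$. The score of $(X_1,Y)$ is a conditional expectation of the complete-data score. The latter is $n^{-1/2}$ times a sum of martingale differences with bounded $j$th moments. By the Jensen and Burkholder inequalities,
$$E_0\big|\nabla_h\mathcal L_n(x,h)^{1/j}\big|^j\le E_h|\nabla_h\log p_h(X_1,Y)|^j\le C,$$
uniformly for $h$ in any fixed ball and large $n$.

By Morrey's inequality, the Hölder seminorm of order $1-\nu/j$ of $\mathcal L_n(x,\cdot)^{1/j}$ on that ball is $O_P(1)$. Since $\mathcal L_n(x,0)\le1$, the process $\mathcal L_n(x,\cdot)$ is stochastically equicontinuous. So is $\Lambda_n$. This proves (9).

### Step 4: proof of (i) and (ii)

Take any subsequence along which $I_n\to I$ and $(w_n,\Delta_n)\Rightarrow(w,\Delta)$ under $P_0$. We have $E_0\mathcal L_n(x,h)=1/K$. Uniform integrability and (9) give
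$$E\big[Kw(x)e^{h^\top\Delta}\big]=e^{h^\top Ih/2}\qquad\text{for all }h,x.$$
On $\sigma(Y)$, $d\mathbb P/dP_0=K\sum_x\pi^*(x)w_n(x)\le K$. It follows that $\Delta_n\Rightarrow\mathcal N(0,I)$ along the subsequence, under both $\mathbb P$ and $P_0$. It also follows that (9) holds under $\mathbb P$.

Along the same subsequence, (9) gives $\int\sqrt{p_hp_0}\to e^{-h^\top Ih/8}$. On the other hand, (1) and (A3) show that the parameter of $P_h$ has loss at least $c|h|/\sqrt n$ for large $n$. Proposition 7, applied with a uniform true initial law, gives $\int\sqrt{p_hp_0}\le e^{-c|h|^2}$. These constants $c$ do not depend on $h$. So every limit point satisfies $I\ge c\,\mathrm{Id}$. Consequently $I_n\ge c\,\mathrm{Id}$ for large $n$, and $I_n^{-1/2}\Delta_n\Rightarrow\mathcal N(0,\mathrm{Id})$.

The likelihood ratio in (i) equals
$$\frac{\sum_x\pi^*(x)\mathcal L_n(x,h)}{\sum_x\pi^*(x)w_n(x)}.$$
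The denominator is $K^{-1}d\mathbb P/dP_0$, so it is bounded away from $0$ in $\mathbb P$-probability. Thus (9) proves (i).

Put $\hat h=\sqrt n(\hat\vartheta_n-\vartheta^*)$ and $\tilde h=I_n^{-1}\Delta_n$. Both are $O_{\mathbb P}(1)$, the first by (1) and (2). The likelihood is linear in $\pi$, so its maximum over $\pi$ at a given $h$ is
$$Kp_0(Y)\max_x\mathcal L_n(x,h)=Kp_0(Y)\big(\Lambda_n(h)\max_xw_n(x)+o_{\mathbb P}(1)\big).$$
Here $\max_xw_n(x)\ge1/K$ and $\Lambda_n(\tilde h)\ge1$. Comparing the MLE with $\tilde h$ gives
$$\exp\Big(-\tfrac12(\hat h-\tilde h)^\top I_n(\hat h-\tilde h)\Big)=\frac{\Lambda_n(\hat h)}{\Lambda_n(\tilde h)}\ge1-o_{\mathbb P}(1).$$
Hence $\hat h-\tilde h=o_{\mathbb P}(1)$, which proves (ii).

### Step 5: proof of (iii)

Let $S_t$ be the complete-data score increment of the homogeneous model. Write $h=(h_Q,h_\phi,h_0,\dots,h_d)$ with $h_j\in\mathbb R^K$, and set
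$$h(u)=\Big(h_Q,\ h_\phi,\ \sum_jh_j\chi_j(u)\Big).$$
Then $\sigma_t=h(t/n)^\top S_t$.

First replace $S_t$ by its coordinatewise centred truncation at level $R$. As in (10), this changes the normalized conditional score by $O(1/R)$ in $L^2$, uniformly in $n$ and in the conditioning σ-field. Let $I_n^R$ be the resulting version of $I_n$, and put $r_t=\sigma_t-E_0[\sigma_t\mid Y]$. By orthogonality,
$$h^\top I_n^Rh=\frac1n\sum_tE_0\sigma_t^2-\frac1n\sum_{t,t'}E_0[r_tr_{t'}].\tag{13}$$

The contraction of Step 2 holds forward and backward in time. It also holds after further conditioning on $B$ or on the states at the ends of an interval. It implies $|E_0r_tr_{t'}|\le C\rho^{|t-t'|}$.

It also implies that conditioning only on $Y_{t-J},\dots,Y_{t+J}$ changes $r_t$ by at most $C\rho^J$. Indeed, both conditional expectations are averages over the two states bordering this window, and each of these states has influence $O(\rho^J)$. The same bounds hold with $(Y,B)$ in place of $Y$.

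Trends of different blocks diverge. So, for fixed $J$, the blocks in the window can be read from its observations with probability tending to one as $t\to\infty$. The window conditional expectations given $Y$ and given $(Y,B)$ therefore differ by $o(1)$ in $L^2$. Observing $(Y,B)$ is the same as observing $(Z',B)$, and the law of $(X,Z',B)$ on the window converges in total variation to its stationary law.

Letting $n\to\infty$ and then $J\to\infty$, we obtain, for $u\in(0,1)$, $t=\lceil nu\rceil$ and each fixed $i$,
$$E_0[r_tr_{t+i}]\to h(u)^\top\Sigma_ih(u).$$
Here $\Sigma_i=E\operatorname{Cov}(S_0,S_i\mid Z',B)$ is computed in the two-sided stationary model. Dominated convergence in (13) gives
$$h^\top I_n^Rh\to\int_0^1h(u)^\top\mathcal I^Rh(u)\,du,\qquad\mathcal I^R=E[S_0S_0^\top]-\sum_{i\in\mathbb Z}\Sigma_i.$$

The same calculation in the homogeneous model shows that $\mathcal I^R$ is the limit of $n^{-1}\operatorname{Var}E_0[\sum_tS_t\mid Z',B]$. The uniform truncation bound then shows that $\mathcal I$ exists, that $\mathcal I^R\to\mathcal I$, and that
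$$h^\top I_nh\to\int_0^1h(u)^\top\mathcal I\,h(u)\,du.$$
Orthonormality of the $\chi_j$, with $\chi_0=1$, gives the stated block-diagonal form. ∎
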